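\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{A direct construction of the time-periodic carrying simplex for competitive Carath\'eodory ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Baigent and Mierczy\'nski on the carrying simplex of a time-periodic competitive Kolmogorov system $\dot x_i=x_ig_i(t,x)$ under Carath\'eodory conditions. We define the simplex as the set filled by the entire solutions that are bounded and bounded away from the origin. Its compactness, invariance and uniform attractivity then follow from one a priori estimate. The rest depends on a lemma about the ratio of corresponding coordinates of two ordered solutions. In negative time this lemma shows that the set meets each ray at most once, and in positive time it gives the asymptotic phase. An explicit formula yields the conjugate system in dimension $d-1$. The only results quoted are the basic existence, uniqueness and continuity theorems for Carath\'eodory equations.
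\end{abstract}

\section*{Introduction}

When several species draw on the same resources, a rise in the density of one of them cannot raise the per-capita growth rate of any. In many such models the long-term dynamics takes place on a carrying simplex, an unordered invariant hypersurface that attracts every nonzero state. This phenomenon was found by Hirsch \cite{H88} for autonomous $C^1$ systems
\[
\dot x_i=x_if_i(x),\qquad \frac{\partial f_i}{\partial x_j}\le 0,\quad i,j=1,\dots,d,\quad x\in[0,\infty)^d .
\]

Periodic systems have mostly been treated through their Poincar\'e maps. Smith \cite{Smith} obtained two invariant hypersurfaces, bounding the repulsion basin of the origin and the global attractor, and conjectured that they coincide. Wang and Jiang \cite{WJ} proved this under further conditions. Hirsch \cite{H08} announced a general theorem for retrotone maps, and a proof of such a theorem was given by Ruiz-Herrera \cite{RH}. Hou \cite{Hou20,Hou21} weakened the competition hypotheses, obtaining a surface that is only weakly unordered. Mierczy\'nski and Baigent \cite{MB} took another route: they produce an increasing and a decreasing sequence of surfaces by the graph transform, and identify the two limits by means of the Harnack metric.

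For smooth nonautonomous and random systems, carrying simplices were constructed by Shen and Wang \cite{SW}. Models with seasonal succession \cite{HZ,NWX} have coefficients that are discontinuous in time, and Baigent and Mierczy\'nski \cite{BM} recently established the theory for periodic systems under Carath\'eodory conditions. They analyse the dynamics on the axes, verify the hypotheses of \cite{MB} for the Poincar\'e map, and transfer the conclusions to continuous time. They then build a reduced system from a measurable family of Lipschitz extensions.

In the present paper we prove their theorem directly, with the same hypotheses. We start from the set of entire solutions that are bounded and bounded away from $0$. This is a known description of the carrying simplex \cite{RH,MB,BM}, but in those papers it is a consequence of the construction. Taken as the definition, it gives invariance and uniform attraction before any geometry is known. It then remains to show that the set meets each ray exactly once. ``At most once'' comes from Lemma~\ref{lm:ratio}, and ``at least once'' from the fact that the solution maps are open. Thus there are no two surfaces to be identified, and no need for the theory of retrotone maps, a graph transform, a special metric, or a separate study of axes and faces. Theorems~\ref{thm:attractor}, \ref{thm:simplex}, \ref{thm:approx} and~\ref{thm:conj} contain the main results of \cite[Sections~5--7]{BM}. At times that are multiples of the period they give the properties (CS1)--(CS9) listed there for the Poincar\'e map.

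Several of the ingredients are classical, although we prove them all. Preservation of order in negative time is the M\"uller--Kamke principle \cite{Muller,Kamke}. The monotonicity of the ratios of ordered solutions, on which Lemma~\ref{lm:ratio} rests, is due to Wang and Jiang \cite[p.~630]{WJ}. Hirsch \cite{H08} singled it out as the tool for periodic systems, and also pointed to the attractor of the punctured orthant. Obtaining an asymptotic phase from an order-related solution, and a Lipschitz graph from unorderedness, both go back to \cite{H88}. Formula \eqref{eq:h} is a variant of McShane's extension formula \cite{McS}. Our contribution is the short argument into which these ideas are combined.

\section{Notation and definitions}

Let $C_+:=[0,\infty)^d$. We write $\norm{\cdot}$, $\norm{\cdot}_1$ and $\abs{\cdot}$ for the Euclidean, $\ell_1$ and maximum norms. The standard basis is $\ev_1,\dots,\ev_d$, and $\ev:=\sum_i\ev_i$. The orthogonal projection onto $V:=\ev^\perp$ is $\Pi$. The order $\le$ and the positive part $\xi^+$ are taken coordinatewise, and $\xi<\eta$ means that $\xi\le\eta$ and $\xi\ne\eta$. A set is \emph{order convex} if with any two of its points $\xi\le\eta$ it contains $[\xi,\eta]:=\{\zeta:\xi\le\zeta\le\eta\}$. We put $\Delta:=\{u\in C_+:\norm{u}_1=1\}$. A \emph{ray} is a set $\{ru:r>0\}$ with $u\in\Delta$.

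\begin{definition}[Unordered sets]
A set $S\subset C_+\setminus\{0\}$ is \emph{unordered} if there are no $\xi,\eta\in S$ with $\xi<\eta$. It is \emph{weakly unordered} if there are no $\xi,\eta\in S$ and $\lambda\in(0,1)$ with $\xi\le\lambda\eta$.
\end{definition}

Such a $\lambda$ exists exactly when, for each $i$, either $\xi_i<\eta_i$ or $\xi_i=\eta_i=0$. So this agrees with the definition in \cite{MB}. A weakly unordered set meets each ray at most once.

\begin{definition}[Radial graph]
A \emph{radial graph} is a set $\{R(u)u:u\in\Delta\}$ with $R\colon\Delta\to(0,\infty)$ continuous. We call $R$ its \emph{radial representation}.
\end{definition}

A compact subset of $C_+\setminus\{0\}$ that meets each ray exactly once is a radial graph. Indeed, the radial projection $\xi\mapsto\xi/\norm{\xi}_1$ maps it continuously and bijectively, hence homeomorphically, onto $\Delta$. The Hausdorff distance between the radial graphs of $R$ and $R'$ is at most $\max_\Delta\abs{R-R'}$.

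\section{Competitive systems of ODEs}

We study the system
\begin{equation}\label{eq:ODE}
\dot x_i=G_i(t,x):=x_ig_i(t,x),\qquad i=1,\dots,d,\quad x\in C_+,
\end{equation}
under the hypotheses of \cite{BM}. These are the following, for all $i$.
\begin{enumerate}[leftmargin=36pt]
\item[H1] For each $\xi\in C_+$ the function $g_i(\cdot,\xi)$ is measurable and $T$-periodic, where $T>0$. For each compact $K\subset C_+$ there are $\mu_K,\nu_K\in L^1([0,T])$ such that, for almost all $t\in[0,T]$ and all $\xi,\eta\in K$,
\[
\abs{g_i(t,\xi)}\le\mu_K(t),\qquad \abs{g_i(t,\xi)-g_i(t,\eta)}\le\nu_K(t)\norm{\xi-\eta}.
\]
\item[H2] $\int_0^Tg_i(t,0)\,\dd t>0$.
\item[H3] The solution with $x(0)=\ev_i$ is $T$-periodic.
\item[H4] For almost all $t$ the function $g_i(t,\cdot)$ is non-increasing in every variable. It is strictly decreasing in $x_i$ for $t$ in a set $\Theta_i\subset[0,T]$ of positive measure.
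\end{enumerate}
Hypothesis H3 may be replaced throughout by
\begin{enumerate}[leftmargin=36pt]
\item[$\widetilde{\mathrm H}3$] There is $M_0>0$ with $g_i(t,M_0\ev_i)\le0$ for all $i$ and almost all $t$.
\end{enumerate}
The next, stronger, form of H4 is assumed only where we say so.
\begin{enumerate}[leftmargin=36pt]
\item[H4$'$] H4 holds, and for all $i,j$ the function $g_i(t,\cdot)$ is strictly decreasing in $x_j$ for $t$ in a set $\Theta_{i,j}\subset[0,T]$ of positive measure.
\end{enumerate}

Writing $g(t,x^+)$ for $g(t,x)$ extends \eqref{eq:ODE} to a locally Lipschitz Carath\'eodory system on $\RR^d$. The standard theory \cite[Section~I.5]{Hale} gives three facts. There is a unique noncontinuable solution $\Phi(\cdot\,;s,\xi)$ with value $\xi$ at time $s$. It is unbounded near any finite end of its interval of existence. The map $\Phi$ is continuous and has an open domain. Every solution satisfies
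\begin{equation}\label{eq:exp}
x_i(t)=x_i(s)\exp\int_s^tg_i(\theta,x(\theta))\,\dd\theta ,
\end{equation}
so a solution that meets $C_+$ stays in $C_+$, and each of its coordinates is either always zero or always positive.

From now on \emph{solution} means noncontinuable solution in $C_+$. A solution is \emph{entire} if it is defined on $\RR$. Translates of solutions by multiples of $T$ are solutions.

\begin{lemma}\label{lm:limit}
Let $J$ be a closed interval, possibly unbounded, and let $B>0$. Let $x^n$ be solutions such that, on each compact subinterval of $J$, $x^n$ is defined and $\abs{x^n}\le B$ for all large $n$. Then a subsequence converges, locally uniformly on $J$, to a solution defined on all of $J$.
\end{lemma}
\begin{proof}
Fix $s\in J$ and pass to a subsequence with $x^n(s)\to\xi$. By continuity of $\Phi$, the $x^n$ converge to $x:=\Phi(\cdot\,;s,\xi)$ locally uniformly on the domain of $x$. Hence $\abs{x}\le B$ at all points of $J$ in that domain, which therefore contains $J$.
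\end{proof}

\section{Properties of the process $\Phi$}

\subsection{Global existence and bounds}

\begin{lemma}\label{lm:bounds}
Every solution $x$ exists for all later times. There are positive constants $a,b,c,L$, independent of $x$, such that for $s\le t$ in its domain
\begin{equation}\label{eq:bounds}
\min\bigl\{a,\;L^{-1}e^{c(t-s)}\abs{x(s)}\bigr\}\le\abs{x(t)}\le\max\bigl\{b,\;Le^{-c(t-s)}\abs{x(s)}\bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
There are $\delta,M>0$ such that, for all $i$,
\[
\int_0^Tg_i(t,\delta\ev)\,\dd t>0>\int_0^Tg_i(t,M\ev_i)\,\dd t .
\]
Any small $\delta$ will do, by H1 and H2. Under $\widetilde{\mathrm H}3$, any $M>M_0$ will do, by H4. Under H3, the integral of $g_i$ over a period along the $i$-th axial periodic solution is zero by \eqref{eq:exp}, so by H4 any $M$ exceeding the maxima of these $d$ solutions will do. By periodicity there are then $c>0$ and $L\ge1$ such that, for $s\le t$,
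\[
\exp\int_s^tg_i(\theta,\delta\ev)\,\dd\theta\ge L^{-1}e^{c(t-s)},\qquad
\exp\int_s^tg_i(\theta,M\ev_i)\,\dd\theta\le Le^{-c(t-s)} .
\]
Put $a:=\delta/L$ and $b:=LM$.

If $x_i(t)>M$, let $\tau\ge s$ be least such that $x_i\ge M$ on $[\tau,t]$. On this interval $x\ge M\ev_i$, so H4 and \eqref{eq:exp} give $x_i(t)\le Le^{-c(t-\tau)}x_i(\tau)$. Either $\tau=s$ or $x_i(\tau)=M$. This proves the upper bound, and with it global forward existence.

If $\abs{x(t)}<\delta$, let $\tau\ge s$ be least such that $\abs{x}\le\delta$ on $[\tau,t]$. On this interval $x\le\delta\ev$, so $x(t)\ge L^{-1}e^{c(t-\tau)}x(\tau)$. Either $\tau=s$ or $\abs{x(\tau)}=\delta$. This proves the lower bound.
\end{proof}

\subsection{Ratios of ordered solutions}

For solutions $x,y$ with $y_i>0$ we write $q_i:=x_i/y_i$. By \eqref{eq:exp},
\begin{equation}\label{eq:ratio}
q_i(t)=q_i(s)\exp\int_s^t\bigl(g_i(\theta,x(\theta))-g_i(\theta,y(\theta))\bigr)\,\dd\theta .
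\end{equation}
Hence, by H4, \emph{each $q_i$ is non-decreasing on any interval on which $x\le y$}.

\begin{proposition}[Order in negative time]\label{prop:order}
Let $x,y$ be solutions, with $y$ defined on $[s,t]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x(t)\le\lambda y(t)$, where $0<\lambda\le1$, then $x$ is defined on $[s,t]$ and $x\le\lambda y$ there.
\item Assume \textup{H4$'$}. If $x(t)<y(t)$ and $t-s=T$, then $x(s)\le\lambda y(s)$ for some $\lambda\in(0,1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
A coordinate that vanishes for $y$ vanishes for $x$ too, and can be ignored.

(i) First let $\lambda<1$. Let $J$ be the largest subinterval of $[s,t]$ containing $t$ on which $x$ is defined and $x\le y$, and let $\tau$ be its left end. The ratios are non-decreasing on $J$, so $x\le\lambda y$ on $J$. Being bounded on $J$, the solution $x$ is defined near $\tau$, and $q_i(\tau)\le\lambda<1$ for all $i$. Thus $x\le y$ near $\tau$, which forces $J=[s,t]$. For $\lambda=1$, apply this to the solutions with value $(1-1/n)x(t)$ at time $t$, and pass to the limit by Lemma~\ref{lm:limit}.

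(ii) By (i), $x\le y$ on $[s,t]$. Choose $j$ with $q_j(t)<1$. Then $x_j<y_j$ on all of $[s,t]$, so by H4$'$ the integral in \eqref{eq:ratio} is positive for every $i$. Hence either $q_i(s)=0$ or $q_i(s)<q_i(t)\le1$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lm:ratio}
Let $x,y$ be solutions that are bounded and satisfy $x\le y$ on a half-line, and let $y_i>0$. As $t$ tends to the infinite end of the half-line,
\[
q_i(t)\to0,\qquad\text{or}\qquad q_i(t)\to1,\qquad\text{or}\qquad y_i(t)\to0 .
\]
\end{lemma}
\begin{proof}
The monotone function $q_i$ has a limit $q\in[0,1]$. Suppose that $0<q<1$ and that $y_i(t_n)\ge\epsilon>0$ along a sequence $t_n$ tending to the infinite end. Put $k_n:=\lfloor t_n/T\rfloor$. By Lemma~\ref{lm:limit}, along a subsequence, $x(\cdot+k_nT)$ and $y(\cdot+k_nT)$ converge locally uniformly to entire solutions $\bar x\le\bar y$. We have $\bar x_i=q\bar y_i$. Also $\bar y_i\ge\epsilon$ somewhere in $[0,T]$, so $0<\bar x_i<\bar y_i$ everywhere. Apply \eqref{eq:ratio} to $\bar x,\bar y$ on $[0,T]$. By H4 the integrand is almost everywhere non-negative, and it is positive almost everywhere on $\Theta_i$. So $\bar x_i/\bar y_i$ is not constant, a contradiction.
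\end{proof}

\section{Construction of the attractors}

Let $\TT:=\RR/T\mathbb{Z}$. System \eqref{eq:ODE} generates the Poincar\'e map $P:=\Phi(T;0,\cdot)$ on $C_+$ and the semiflow
\[
\mathbb{S}(t,(s,\xi)):=(s+t,\Phi(s+t;s,\xi))
\]
on $\TT\times C_+$.

\begin{definition}
For $s\in\RR$ put
\begin{align*}
\Gamma_s&:=\{x(s): x\text{ is a bounded entire solution}\},\\
\Sigma_s&:=\{x(s): x\text{ is a bounded entire solution with }\inf\nolimits_{\RR}\abs{x}>0\}.
\end{align*}
These sets depend only on the class of $s$ in $\TT$. We denote by $\widetilde\Gamma$ and $\widetilde\Sigma$ the subsets of $\TT\times C_+$ having them as sections.
\end{definition}

\begin{theorem}\label{thm:attractor}
The following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\widetilde\Gamma$ and $\widetilde\Sigma$ are compact. For all $s,t\in\RR$, the map $\Phi(t;s,\cdot)$ takes $\Gamma_s$ homeomorphically onto $\Gamma_t$, and $\Sigma_s$ homeomorphically onto $\Sigma_t$.
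\item $\Gamma_s\setminus\Sigma_s$ is the set of $\xi\in C_+$ such that $\Phi(\cdot\,;s,\xi)$ is entire and tends to $0$ at $-\infty$.
\item For every bounded $A\subset C_+$,
\[
\dist\bigl(\Phi(s+t;s,\xi),\Gamma_{s+t}\bigr)\to0\quad\text{as }t\to\infty,
\]
uniformly in $s\in\RR$ and $\xi\in A$. If $0\notin\bar A$, the same is true with $\Sigma_{s+t}$ in place of $\Gamma_{s+t}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $s\to-\infty$ in \eqref{eq:bounds}. An entire solution that is bounded near $-\infty$ satisfies $\abs{x}\le b$ on $\RR$. One that does not tend to $0$ at $-\infty$ satisfies $\abs{x}\ge a$ on $\RR$. This proves (ii). It also shows that $\Gamma_s$ and $\Sigma_s$ consist of the values at $s$ of the entire solutions with, respectively,
\begin{equation}\label{eq:shell}
\abs{x}\le b\qquad\text{and}\qquad a\le\abs{x}\le b .
\end{equation}
Compactness now follows from Lemma~\ref{lm:limit}. The rest of (i) is immediate from the definition and the continuity of $\Phi$.

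For (iii), take any solutions $x^n$ and times $s_n,t_n$ with $x^n(s_n)\in A$ and $t_n-s_n\to\infty$. It suffices to show that the distance from $x^n(t_n)$ to $\Gamma_{t_n}$, or to $\Sigma_{t_n}$, tends to zero along a subsequence. Translating by multiples of $T$, we may assume that $t_n\in[0,T]$, so that $s_n\to-\infty$. By \eqref{eq:bounds}, on any compact interval and for large $n$, we have $\abs{x^n}\le b$, and also $\abs{x^n}\ge a$ if $0\notin\bar A$. By Lemma~\ref{lm:limit} a subsequence converges, uniformly on $[0,T]$, to an entire solution $x$ with the same bounds. Along it $x^n(t_n)-x(t_n)\to0$, and $x(t_n)$ lies in the required set.
\end{proof}

In other words, $\widetilde\Gamma$ is the compact attractor, for $\mathbb{S}$, of bounded sets, and $\widetilde\Sigma$ is the compact attractor of those bounded sets whose closures miss $\TT\times\{0\}$. The sections $\Gamma_0$ and $\Sigma_0$ play the same roles for $P$.

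\section{The time-periodic carrying simplex}

The first lemma will show that $\Sigma_s$ meets a ray at most once, and the second that it does meet it.

\begin{lemma}\label{lm:below}
Let $\eta\in\Gamma_s$ and $0\le\xi\le\lambda\eta$, where $0<\lambda\le1$. Then $\xi\in\Gamma_s$. If $\lambda<1$, then $\xi\notin\Sigma_s$.
\end{lemma}
\begin{proof}
Let $x,y$ be the solutions with values $\xi,\eta$ at time $s$. By Proposition~\ref{prop:order}(i), $x$ is defined and $x\le\lambda y$ on $(-\infty,s]$. Together with \eqref{eq:bounds}, this gives $\xi\in\Gamma_s$. If $\lambda<1$, no ratio $q_i$ can tend to $1$ at $-\infty$. Each of the other two alternatives in Lemma~\ref{lm:ratio} gives $x_i\to0$. Hence $x(t)\to0$ as $t\to-\infty$.
\end{proof}

\begin{lemma}\label{lm:cross}
If $S$ is a radial graph and $s\le t$, then $\Phi(t;s,S)$ meets every ray.
\end{lemma}
\begin{proof}
The map $F:=\Phi(t;s,\cdot)\colon C_+\to C_+$ is continuous, and vanishes at $0$ and nowhere else. It is also open, because $F(U)$ is the preimage of $U$ under the continuous map $\Phi(s;t,\cdot)$, whose domain is open in $C_+$. The set $D:=\{\alpha\xi:\alpha\in[0,1],\ \xi\in S\}$ is compact, and $D\setminus S$ is open in $C_+$. Given $u\in\Delta$, take the largest $r\ge0$ with $ru\in F(D)$. By maximality, $ru$ is not in the open set $F(D\setminus S)$. Hence $ru\in F(S)$, and so $r>0$.
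\end{proof}

\begin{theorem}[Time-periodic carrying simplex]\label{thm:simplex}
For every $s$ the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Sigma_s$ is weakly unordered. Under \textup{H4$'$} it is unordered.
\item $\Sigma_s$ is a radial graph, so the radial projection maps it homeomorphically onto $\Delta$. Its radial representation $R^*_s(u)$ is jointly continuous in $(s,u)\in\TT\times\Delta$. In particular, $\Sigma_s$ is continuous in $s$ for the Hausdorff metric.
\item $\Gamma_s=\{\alpha\eta:\alpha\in[0,1],\ \eta\in\Sigma_s\}$, and this set is order convex. Its boundary in $C_+$ is $\Sigma_s$, and the boundary of $\widetilde\Gamma$ in $\TT\times C_+$ is $\widetilde\Sigma$.
\item For each $\xi\in\Gamma_s\setminus\{0\}$ there is $\eta\in\Sigma_s$ such that
\[
\norm{\Phi(t;s,\xi)-\Phi(t;s,\eta)}\to0\quad\text{as }t\to\infty.
\]
Under \textup{H4$'$} this holds for each $\xi\in C_+\setminus\{0\}$.
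\end{enumerate}
\end{theorem}
\begin{proof}
(i) The first statement is contained in Lemma~\ref{lm:below}. Under H4$'$, two points $\xi<\eta$ of $\Sigma_s$ would by Proposition~\ref{prop:order}(ii) contradict the weak unorderedness of $\Sigma_{s-T}$.

(ii) Fix a ray. By Lemma~\ref{lm:cross} it contains a point of $\Phi(s;s-n,\Delta)$ for every $n\ge1$. By Theorem~\ref{thm:attractor}(iii) these points accumulate at a point of the compact set $\Sigma_s$. That point is nonzero, so it lies on the ray, and by (i) it is the only point of $\Sigma_s$ there. Thus $(s,\xi)\mapsto(s,\xi/\norm{\xi}_1)$ is a continuous bijection of the compact set $\widetilde\Sigma$ onto $\TT\times\Delta$. Its inverse, $(s,u)\mapsto(s,R_s^*(u)u)$, is therefore continuous.

(iii) Let $\eta\in\Sigma_s$. By Lemma~\ref{lm:below}, $\alpha\eta\in\Gamma_s$ for $\alpha\in[0,1]$. If $\alpha>1$ and $\alpha\eta\in\Gamma_s$, the same lemma would give $\eta\notin\Sigma_s$. With (ii) this proves the formula for $\Gamma_s$. Order convexity is also contained in Lemma~\ref{lm:below}. Both statements on boundaries follow from the formula, since $R^*$ is positive and jointly continuous.

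(iv) Put $x:=\Phi(\cdot\,;s,\xi)$, where $\xi\ne0$. For $n\ge1$ let $y^n$ be the entire solution such that $y^n(s+n)$ is the point of $\Sigma_{s+n}$ on the ray through $x(s+n)$. By \eqref{eq:shell} and Lemma~\ref{lm:limit}, a subsequence of $(y^n)$ converges to an entire solution $y$ with $\eta:=y(s)\in\Sigma_s$. If $x_i=0$, then $y^n_i=0$ for all $n$, so $y_i=0$.

Suppose that $\xi\in\Gamma_s$. Then $x(s+n)\in\Gamma_{s+n}$, so $x(s+n)\le y^n(s+n)$ by (iii). Proposition~\ref{prop:order}(i) gives $x\le y^n$ on $[s,s+n]$, and therefore $x\le y$ on $[s,\infty)$. If $x_i>0$, the non-decreasing ratio $q_i$ cannot tend to $0$ at $+\infty$. Each of the other two alternatives in Lemma~\ref{lm:ratio} gives $y_i-x_i\to0$.

Suppose now that $\xi\notin\Gamma_s$ and that H4$'$ holds. Then $x(s+n)\notin\Gamma_{s+n}$, and the same argument gives $y\le x$ on $[s,\infty)$. As $t\to\infty$, the triple $(t,y(t),x(t))$ stays in a compact subset of $\TT\times C_+\times C_+$. By Theorem~\ref{thm:attractor}, each of its limit points $(\tau,\eta',\xi')$ has $\eta',\xi'\in\Sigma_\tau$. Since $\eta'\le\xi'$, part (i) gives $\eta'=\xi'$. Hence $x(t)-y(t)\to0$.
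\end{proof}

In \cite{BM} the coordinates are scaled so that H3 holds, and the global attractor of $P$ is introduced as $\bigcap_nP^n([0,r\ev])$ with $r>1$. This set is our $\Gamma_0$. It is contained in $\Gamma_0$ by Theorem~\ref{thm:attractor}(iii). Conversely, $\ev_i\in\Sigma_0$ for all $i$, so Lemma~\ref{lm:below} gives $\Gamma_0\subset[0,\ev]$, and $\Gamma_0$ is invariant.

We next recover the approximation of the simplex by moving surfaces. The surfaces used in \cite{BM} are $\varepsilon\Delta$ and $\{\xi\in C_+:\abs{\xi}=r\}$, both of which are weakly unordered radial graphs.

\begin{theorem}\label{thm:approx}
Let $S$ be any weakly unordered radial graph. For each $t\ge0$ the set $\Phi(t;0,S)$ is a weakly unordered radial graph, and its radial representation $R_t$ satisfies
\[
\max_{u\in\Delta}\abs{R_t(u)-R^*_t(u)}\to0\quad\text{as }t\to\infty .
\]
In particular, if $s_n\in[0,T)$ and $s_n\to s$ in $\TT$, then $R_{nT+s_n}\to R^*_s$ uniformly, and $\Phi(nT+s_n;0,S)\to\Sigma_s$ in the Hausdorff metric.
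\end{theorem}
\begin{proof}
The set $\Phi(t;0,S)$ is compact and does not contain $0$. It is weakly unordered by Proposition~\ref{prop:order}(i), and it meets every ray by Lemma~\ref{lm:cross}. So it is a radial graph. The function
\[
(s,\xi)\mapsto\norm{\xi}_1-R^*_s(\xi/\norm{\xi}_1)
\]
is continuous on $\TT\times(C_+\setminus\{0\})$. It vanishes on the compact set $\widetilde\Sigma$, which attracts $\{0\}\times S$. Hence its value at $(t,R_t(u)u)$, which is $R_t(u)-R_t^*(u)$, tends to zero uniformly in $u$. The last statement follows from the joint continuity of $R^*$.
\end{proof}

\section{Conjugacy with a system on $V$}

For $s\in\TT$ and $v\in V$ define
\begin{equation}\label{eq:h}
\rho(s,v):=\max_{\eta\in\Sigma_s}\,\min_i\,(\eta_i-v_i),\qquad h(s,v):=\bigl(v+\rho(s,v)\ev\bigr)^+ .
\end{equation}

\begin{lemma}\label{lm:h}
The map $h$ is continuous and takes values in $[0,b\ev]$. Each $h(s,\cdot)$ is Lipschitz with constant $\sqrt{1+d}$, and $h(s,\Pi\xi)=\xi$ for all $\xi\in\Sigma_s$. In particular, $\Pi$ is injective on $\Sigma_s$, with a Lipschitz inverse.
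\end{lemma}
\begin{proof}
Writing $\eta=R_s^*(u)u$ exhibits $\rho$ as the maximum over $u\in\Delta$ of a continuous function of $(s,v,u)$. So $\rho$ and $h$ are continuous. If $\eta$ attains the maximum, then $v+\rho(s,v)\ev\le\eta$, whence $0\le h(s,v)\le\eta\le b\ev$.

Clearly $\abs{\rho(s,v)-\rho(s,w)}\le\norm{v-w}$. Taking positive parts does not increase distances, and $V\perp\ev$, so
\[
\norm{h(s,v)-h(s,w)}^2\le\norm{v-w}^2+d\,\abs{\rho(s,v)-\rho(s,w)}^2\le(1+d)\norm{v-w}^2 .
\]

Finally, let $\xi=v+r\ev\in\Sigma_s$ with $v=\Pi\xi$. For $\eta\in\Sigma_s$ the number $\min_i(\eta_i-\xi_i)$ is non-positive by weak unorderedness, and it is zero for $\eta=\xi$. Hence $\rho(s,v)=r$ and $h(s,v)=\xi$.
\end{proof}

\begin{theorem}\label{thm:conj}
The system
\begin{equation}\label{eq:reduced}
\dot v=\Pi G(t,h(t,v)),\qquad v\in V,
\end{equation}
is a $T$-periodic Carath\'eodory system. Its right-hand side is bounded and globally Lipschitz in $v$, with bound and Lipschitz coefficient in $L^1([0,T])$. It generates a process $\Psi$ on $V$, defined for all times, and
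\[
\Pi\,\Phi(t;s,\xi)=\Psi(t;s,\Pi\xi),\qquad s,t\in\RR,\quad\xi\in\Sigma_s .
\]
Thus $(s,\xi)\mapsto(s,\Pi\xi)$ is a topological conjugacy between the flow on $\widetilde\Sigma$ and the restriction of the skew-product flow of \eqref{eq:reduced} to a compact invariant subset of $\TT\times V$.
\end{theorem}
\begin{proof}
On $K:=[0,b\ev]$ each $G_i(t,\cdot)$ is bounded by $b\mu_K(t)$ and is Lipschitz with coefficient $\mu_K(t)+b\nu_K(t)$. Lemma~\ref{lm:h} then gives the bounds stated. The right-hand side of \eqref{eq:reduced} is measurable in $t$ because $G$ is a Carath\'eodory function and $h$ is continuous. So the solutions of \eqref{eq:reduced} are unique and entire.

If $x$ is a solution of \eqref{eq:ODE} with $x(s)\in\Sigma_s$, then $x(t)=h(t,\Pi x(t))$ for all $t$. Hence $\Pi x$ solves \eqref{eq:reduced}, which is the asserted identity. The map $(s,\xi)\mapsto(s,\Pi\xi)$ is a homeomorphism of $\widetilde\Sigma$ onto its image, with inverse $(s,v)\mapsto(s,h(s,v))$.
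\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} S. Baigent and J. Mierczy\'nski, Time-periodic carrying simplex for a competitive system of Carath\'eodory ODEs, \emph{J. Dynam. Differential Equations} (2026), doi:10.1007/s10884-026-10549-4; arXiv:2605.01287.

\bibitem{Hale} J. K. Hale, \emph{Ordinary Differential Equations}, 2nd ed., Krieger, Huntington, NY, 1980.

\bibitem{H88} M. W. Hirsch, Systems of differential equations which are competitive or cooperative. III. Competing species, \emph{Nonlinearity} \textbf{1} (1988), 51--71.

\bibitem{H08} M. W. Hirsch, On existence and uniqueness of the carrying simplex for competitive dynamical systems, \emph{J. Biol. Dyn.} \textbf{2} (2008), 169--179; arXiv:0801.2171.

\bibitem{Hou20} Z. Hou, On existence and uniqueness of a carrying simplex in Kolmogorov differential systems, \emph{Nonlinearity} \textbf{33} (2020), 7067--7087.

\bibitem{Hou21} Z. Hou, On existence and uniqueness of a modified carrying simplex for discrete Kolmogorov systems, \emph{J. Difference Equ. Appl.} \textbf{27} (2021), 284--315.

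\bibitem{HZ} S.-B. Hsu and X.-Q. Zhao, A Lotka--Volterra competition model with seasonal succession, \emph{J. Math. Biol.} \textbf{64} (2012), 109--130.

\bibitem{Kamke} E. Kamke, Zur Theorie der Systeme gew\"ohnlicher Differentialgleichungen. II, \emph{Acta Math.} \textbf{58} (1932), 57--85.

\bibitem{McS} E. J. McShane, Extension of range of functions, \emph{Bull. Amer. Math. Soc.} \textbf{40} (1934), 837--842.

\bibitem{MB} J. Mierczy\'nski and S. Baigent, Existence of the carrying simplex for a retrotone map, \emph{J. Difference Equ. Appl.}, doi:10.1080/10236198.2023.2285394; arXiv:2110.12991.

\bibitem{Muller} M. M\"uller, \"Uber das Fundamentaltheorem in der Theorie der gew\"ohnlichen Differentialgleichungen, \emph{Math. Z.} \textbf{26} (1927), 619--645.

\bibitem{NWX} L. Niu, Y. Wang and X. Xie, Carrying simplex in the Lotka--Volterra competition model with seasonal succession with applications, \emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{26} (2021), 2161--2172.

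\bibitem{RH} A. Ruiz-Herrera, Exclusion and dominance in discrete population models via the carrying simplex, \emph{J. Difference Equ. Appl.} \textbf{19} (2013), 96--113.

\bibitem{SW} W. Shen and Y. Wang, Carrying simplices in nonautonomous and random competitive Kolmogorov systems, \emph{J. Differential Equations} \textbf{245} (2008), 1--29.

\bibitem{Smith} H. L. Smith, Periodic competitive differential equations and the discrete dynamics of competitive maps, \emph{J. Differential Equations} \textbf{64} (1986), 165--194.

\bibitem{WJ} Y. Wang and J. Jiang, Uniqueness and attractivity of the carrying simplex for discrete-time competitive dynamical systems, \emph{J. Differential Equations} \textbf{186} (2002), 611--632.

\end{thebibliography}

\end{document}
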